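\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bl}{\bar{\lambda}}
\newcommand{\bH}{\bar{H}}

\title{The stationary Poisson Hypothesis holds\\ for all linear Galves--L\"ocherbach networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Replica-mean-field theory predicts the stationary firing rates of a spiking network without shrinking its synapses.
The theory rests on the Poisson Hypothesis: in the stationary state of $M$ randomly interacting copies of the network, neurons should become independent and receive Poisson inputs of constant rates as $M\to\infty$.
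Baccelli and Taillefumier conjectured this for linear Galves--L\"ocherbach networks, but published proofs cover only bounded time intervals.
Here, we prove the conjecture for every such network, with arbitrary excitatory weights, relaxation times, and reset values.
From any initial state, the population rates approach the unique solution of the self-consistency equations exponentially fast, up to fluctuations of order $M^{-1/2}$.
At stationarity, any $k$ replicas are within $O(k/\sqrt M)$ in total variation of independent Poisson-driven neurons.
The proof relies on a new entropy inequality for a single neuron: the modulation of its output rate is at most a weighted sum of the modulations of its input rates, each weight being the stationary fraction of spikes triggered by that input.
These weights add up to less than one however strong the synapses are.
\end{abstract}

\section{Introduction}

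In intensity-based neural networks, each neuron spikes at a rate determined by the spikes it has received.
The stationary state of such a network can rarely be computed, and the classical remedy is the thermodynamic mean-field (TMF) limit, in which individual synapses become negligible.
Baccelli and Taillefumier \cite{BT19} proposed the replica-mean-field (RMF) limit as an alternative that keeps the synapses intact.
One takes $M$ copies of a network of $K$ neurons and redirects every spike to randomly chosen copies of its targets.
Assuming that the stationary neurons are independent and Poisson-driven when $M\to\infty$, they reduced linear Galves--L\"ocherbach (LGL) networks to $K$ explicit equations for the firing rates $\beta_1,\dots,\beta_K$.
They left two statements as conjectures: that this ``Poisson Hypothesis'' holds, which they singled out as the central problem, and that the equations have only one solution.

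Here, we prove both conjectures for all LGL networks (Theorem~\ref{th:main}).
The difficulty lies in the order of the limits.
Letting $M\to\infty$ on a bounded time interval produces independent neurons whose input rates vary in time.
The RMF formulas concern the opposite order, in which time goes to infinity first.
If the rates were to settle on a periodic orbit, the stationary replicas would share a random phase.
They would then be neither independent nor Poisson-driven, even if the self-consistency equations had a unique solution.
Oscillations of this kind occur in queueing networks \cite{RSV09} and in excitatory neural models close to ours \cite{CTV21}.
One must therefore exclude them for all graphs and all coupling strengths, far from equilibrium as well as near it.

We do so with an inequality about one neuron.
Suppose that the neuron fires at rate $\beta$ when its Poisson inputs have constant rates $\beta_j$, and let $p_j$ be the fraction of its spikes that input $j$ triggers in this regime.
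At time $0$, switch the input rates to arbitrary bounded functions $\alpha_j(t)$, and let $\nu(t)$ be the resulting output rate.
With $\Psi(y)=y\log y-y+1$, we show that for all $T>0$,
\begin{equation}\label{eq:intro}
\int_0^T \Psi\Big(\frac{\nu(t)}{\beta}\Big)dt\;\le\;\sum_j p_j\int_0^T \Psi\Big(\frac{\alpha_j(t)}{\beta_j}\Big)dt .
\end{equation}
Some spikes are spontaneous, so $\sum_jp_j<1$.
Every neuron thus attenuates rate modulations, and no network of such neurons can sustain one.

\medskip
{\bf Methodology.}
The age of a neuron is the time since its last spike.
We map the age distribution at time $t$ onto the stationary one by matching quantiles, so that a modulated neuron appears as a stationary neuron aging at a variable speed.
An integration by parts in this coordinate gives \eqref{eq:intro} up to an error term.
Along each line of fixed input arrival time, the error is at most minus the derivative of an explicit nonnegative function, multiplied by a decreasing synaptic kernel.
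Its integral is therefore nonpositive.
We then show that the empirical rates of the $M$-replica network satisfy the single-neuron renewal equations up to a defect of order $M^{-1/2}$, uniformly in time.
This lets us apply \eqref{eq:intro} to each realization of these rates.
A coupling turns the resulting concentration into the Poisson Hypothesis.

\medskip
{\bf Applications.}
The formulas of \cite{BT19} become theorems about stationary replica networks, with an error bound.
For the firing rates, the constants depend on the total synaptic weight received by a neuron but not on $K$.
The same argument shows that the limit dynamics converges globally and exponentially, in the RMF limit and, for relaxing neurons, in the TMF limit.
Thus, linear excitation with reset produces neither collective rhythms nor multistability.

\medskip
{\bf Structure.}
Section~\ref{sec:frame} defines the models.
Section~\ref{sec:results} states the Poisson Hypothesis and the entropy inequality, and Section~\ref{sec:appl} draws consequences for the limit dynamics.
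The proofs are gathered in Section~\ref{sec:proofs}.
Section~\ref{sec:future} lists what remains open.

\medskip
{\bf Related work.}
The neuron model goes back to \cite{GL13}, and the rigorous study of the Poisson Hypothesis to queueing theory \cite{RS05}.
For neural replicas, the hypothesis has been proved on finite horizons, in discrete time by Baccelli, Davydov, and Taillefumier \cite{BDT22} and in continuous time by Davydov \cite{Dav24,Dav23}.
These are the closest earlier results, and they do not reach the stationary state.
Extensions of the stationary theory, such as \cite{BT21,Pap26}, take the hypothesis as an assumption.
For the TMF limit \cite{DGLP15,RT16}, global convergence is known for one population without leak \cite{FL16} and for weak coupling \cite{CTV20}, and Cormier \cite{Cor24} gives a criterion for local stability at arbitrary coupling.

Several of our tools are classical.
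Renewal equations for population rates appear in \cite{Ger00,CTV20}, and Doeblin's argument for age-structured neurons in \cite{CY19}.
Quantile coordinates were used to study pulse-coupled oscillators in \cite{MS13,CDRZ24}.
Relative entropy is a standard tool for linear age-structured equations \cite{MMP05}, where it compares densities evolving under the same hazard.
Deducing the stability of a feedback loop from input--output inequalities follows the theory of dissipative systems \cite{Wil72}.
To our knowledge, inequality \eqref{eq:intro} and its proof are new.

\section{Point-process framework for replica networks}\label{sec:frame}

This section recalls the finite-replica dynamics of \cite{BT19} and writes its conjectured limit in renewal form.

\subsection{Finite-replica dynamics}

An LGL network of $K\ge2$ neurons is specified by weights $\mu_{ij}\ge0$ from $j$ to $i$, with $\mu_{ii}=0$, base rates $b_i>0$, reset values $r_i\in[0,b_i]$, and relaxation times $\tau_i\in(0,\infty]$.
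When $\tau_i=\infty$, we set $r_i=b_i$, as in \cite{BT19}.

For $M\ge2$, the $M$-replica network has neurons $(m,i)$, $1\le m\le M$, $1\le i\le K$, with intensities $\lambda_{m,i}(t)\in[r_i,\infty)$.
Let $\Pi_{m,i}$ be independent unit-rate Poisson processes on $\R_+^2$.
\begin{itemize}
\item Between jumps, $\lambda_{m,i}'=(b_i-\lambda_{m,i})/\tau_i$.
\item Neuron $(m,i)$ spikes at each atom $(t,z)$ of $\Pi_{m,i}$ with $z\le\lambda_{m,i}(t-)$, and $\lambda_{m,i}$ is then reset to $r_i$.
\item At such a spike, independently for each $j\ne i$, a replica $n\neq m$ is drawn uniformly and $\lambda_{n,j}$ increases by $\mu_{ji}$. We call this event a delivery, even when $\mu_{ji}=0$.
\end{itemize}
Each spike raises the total intensity by a bounded amount.
By comparison with a linear birth process, the dynamics started from a given state does not explode and has finite moments of all orders.
The empirical rate of class $j$, and the intensity of deliveries from class $j$ to a given neuron of another class in replica $m$, are
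\begin{equation}\label{eq:emp}
\bl_j=\frac1M\sum_{n}\lambda_{n,j},\qquad
a_{m,j}=\frac1{M-1}\sum_{n\ne m}\lambda_{n,j}=\bl_j+\frac{\bl_j-\lambda_{m,j}}{M-1}.
\end{equation}

\subsection{Neurons with Poisson inputs}\label{sec:poissonneuron}

For $x\ge0$, define
\[
\theta_i(x)=\int_0^xe^{-z/\tau_i}dz,\qquad
\rho_i(x)=b_i-(b_i-r_i)e^{-x/\tau_i},\qquad
F_{ij}(x)=1-e^{-\mu_{ij}\theta_i(x)},
\]
and $f_{ij}=F_{ij}'$.
Consider a neuron of class $i$ that is reset at time $s$ and receives independent Poisson inputs with rates $\alpha_j(\cdot)$.
In the absence of a further reset, an input from $j$ at time $u$ adds $\mu_{ij}\theta_i(t-u)$ to the integral of the intensity over $[s,t]$.
By the Laplace functional of a Poisson process, the probability of no spike in $(s,t]$ is
\begin{equation}\label{eq:S}
S_i(s,t)=\exp\Big(-\int_0^{t-s}\rho_i(x)\,dx-\sum_j\int_s^t\alpha_j(u)F_{ij}(t-u)\,du\Big).
\end{equation}
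For constant rates $\beta_j$, the spikes form a renewal process.
Equating its rate with $\beta_i$ gives the \emph{self-consistency equations}
\begin{equation}\label{eq:sc}
\frac1{\beta_i}=\int_0^\infty H_i(x)\,dx,\qquad
H_i(x)=e^{-\int_0^xh_i},\qquad
h_i=\rho_i+\sum_j\beta_jF_{ij}.
\end{equation}
These are the equations of \cite{BT19}, with the sign of the integration variable reversed.
Given a solution $\bm\beta$, the neuron of class $i$ with Poisson inputs of rates $\beta_j$ has a unique invariant law $\pi_i$ (Lemma~\ref{lm:merge}), whose mean is $\beta_i$ by \eqref{eq:sc}.
By Dynkin's formula, $L_i(u)=\int e^{u\lambda}\pi_i(d\lambda)$ solves, for $u\le0$, the RMF \emph{ansatz} of \cite{BT19}:
\begin{equation}\label{eq:ansatz}
-\Big(1+\frac u{\tau_i}\Big)L_i'(u)+\Big(\frac{ub_i}{\tau_i}+\sum_j\big(e^{u\mu_{ij}}-1\big)\beta_j\Big)L_i(u)+\beta_ie^{ur_i}=0 .
\end{equation}
A \emph{Poisson replica} is a family of $K$ independent stationary neurons of this kind, one for each class.

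To keep track of constants, fix $D\ge1$ such that, for every $i$,
\[
1/D\le b_i\le D,\qquad 1/\tau_i\le D,\qquad \sum_j\mu_{ij}\le D,
\]
and such that either $\tau_i\le D$, or $\tau_i=\infty$ and all nonzero $\mu_{ij}$ are at least $1/D$.
Every LGL network admits such a $D$.
When $\mu_{ij}>0$, we have $-f_{ij}'(x)/f_{ij}(x)=1/\tau_i+\mu_{ij}e^{-x/\tau_i}\ge1/D$.
Hence
\begin{equation}\label{eq:kern}
\begin{gathered}
e^{x/D}f_{ij}(x)\ \text{ and }\ e^{x/D}\rho_i'(x)\ \text{ are nonnegative and nonincreasing},\\
f_{ij}(x)\le\mu_{ij}e^{-x/D},\qquad F_{ij}(x)\le\mu_{ij}\min(x,D),\qquad \frac{1-e^{-x/D}}{D}\le\rho_i(x)\le D .
\end{gathered}
\end{equation}

\section{The stationary replica-mean-field limit}\label{sec:results}

We first state the result for networks, and then the single-neuron inequality on which it rests.

\subsection{The Poisson Hypothesis}

By the \emph{trajectory} of a replica on a time interval, we mean the intensities, the spike trains, and the input trains from each class, for all of its $K$ neurons.

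\begin{theorem}\label{th:main}
For every LGL network, the following statements hold.
\begin{enumerate}
\item[(i)] The equations \eqref{eq:sc} have exactly one solution $\bm\beta\in(0,\infty)^K$.
\item[(ii)] There are $C,\gamma>0$, depending only on $D$, such that for all $M\ge2$, all initial states, all $i$, and all $t\ge1$,
\[
\E\big[(\bl_i(t)-\beta_i)^2\big]\le C\Big(\frac1M+e^{-\gamma t}\Big).
\]
\item[(iii)] There are $C',\gamma'>0$, depending only on $D$ and $K$, such that for all $M\ge2$, all initial states, all $t\ge1$ and $T\ge0$, the joint law of the trajectories of any $k$ replicas on $[t,t+T]$ is within
\[
C'k(1+T)\big(M^{-1/2}+e^{-\gamma't}\big)
\]
in total variation of that of $k$ independent Poisson replicas.
\end{enumerate}
\end{theorem}

The bounds are uniform in the initial state.
Integrating them against a stationary law and letting $t\to\infty$ gives the statement conjectured in \cite{BT19}.

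\begin{corollary}\label{cor:stat}
In any stationary $M$-replica LGL network, $\E[(\bl_i-\beta_i)^2]\le C/M$, and the trajectories of any $k$ replicas on $[0,T]$ are within $C'k(1+T)M^{-1/2}$ in total variation of $k$ independent Poisson replicas.
In particular, for $u_1,\dots,u_K\le0$,
\[
\Big|\,\E\big[e^{\sum_iu_i\lambda_{1,i}}\big]-\prod_iL_i(u_i)\Big|\le C'M^{-1/2},
\]
where the $L_i$ are the solutions of the ansatz \eqref{eq:ansatz} defined above.
\end{corollary}

\subsection{An entropy inequality for firing rates}\label{sec:entropy}

The inequality does not depend on the explicit form of the LGL kernels.
Let $\rho\in C^1([0,\infty))$ be positive on $(0,\infty)$, and let $f_1,\dots,f_n$ be continuous on $[0,\infty)$.
Assume that for some $\kappa>0$,
\begin{equation}\label{eq:mono}
e^{\kappa x}\rho'(x)\ \text{ and }\ e^{\kappa x}f_j(x),\ 1\le j\le n,\ \text{ are nonnegative and nonincreasing.}
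\end{equation}
Fix reference input rates $\beta_1,\dots,\beta_n>0$ and set
\[
F_j(x)=\int_0^xf_j,\quad h=\rho+\sum_j\beta_jF_j,\quad H(x)=e^{-\int_0^xh},\quad \bH(x)=\int_x^\infty H,\quad \beta=\frac1{\bH(0)} .
\]
Let $\alpha_j:\R\to[0,\infty)$ be bounded measurable functions with $\alpha_j=\beta_j$ on $(-\infty,0)$.
They define the hazard
\begin{equation}\label{eq:eta}
\eta(t,x)=\rho(x)+\sum_j\int_0^x\alpha_j(t-z)f_j(z)\,dz
\end{equation}
and the survival function $S(s,t)=\exp(-\int_s^t\eta(u,u-s)\,du)$, which equals \eqref{eq:S} for an LGL neuron.
The \emph{age process} grows at unit speed and jumps from $x$ to $0$ at rate $\eta(t,x)$.
We take it to be stationary for $t\le0$, where $\eta(t,\cdot)=h$.
Its mean jump rate $\nu(t)$ is called the \emph{response} to $\bm\alpha$.
Thus $\nu=\beta$ on $(-\infty,0]$, the age at time $t$ has density $x\mapsto\nu(t-x)S(t-x,t)$, and
\begin{equation}\label{eq:renewal}
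1=\int_{-\infty}^t\nu(s)S(s,t)\,ds,\qquad
\nu(t)=\int_{-\infty}^t\nu(s)\,\eta(t,t-s)S(s,t)\,ds .
\end{equation}

\begin{theorem}\label{th:entropy}
Let $\Psi(y)=y\log y-y+1$. For all $T>0$ and $\gamma\in[0,\kappa]$,
\begin{equation}\label{eq:entropy}
\int_0^Te^{\gamma t}\,\Psi\Big(\frac{\nu(t)}\beta\Big)dt\le\sum_{j=1}^np_j(\gamma)\int_0^Te^{\gamma t}\,\Psi\Big(\frac{\alpha_j(t)}{\beta_j}\Big)dt,
\end{equation}
where
\begin{equation}\label{eq:p}
p_j(\gamma)=\beta_j\int_0^\infty e^{\gamma x}f_j(x)\bH(x)\,dx
\qquad\text{and}\qquad
\sum_{j=1}^np_j(0)=1-\int_0^\infty\rho H<1 .
\end{equation}
\end{theorem}

\begin{remark}
An integration by parts gives $p_j(0)=\int_0^\infty\beta_jF_jH$, so the identity in \eqref{eq:p} follows from $\int_0^\infty hH=1$.
If the summands of $h$ are viewed as competing risks, $p_j(0)$ is the stationary probability that a spike is triggered by input $j$.
It is essential that these weights are those of the \emph{unperturbed} neuron, although the perturbation may be arbitrarily large.
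\end{remark}

\section{Neuroscience applications}\label{sec:appl}

This section describes the long-time behavior of the infinite-size models.
A solution of the \emph{RMF dynamics} is a family of processes $\lambda_i(t)\ge r_i$, $1\le i\le K$, with locally bounded means, in which $\lambda_i$ is a neuron of class $i$ receiving independent Poisson inputs with rates $\E[\lambda_j(t)]$.
In the \emph{TMF dynamics}, these inputs are replaced by the drift $\sum_j\mu_{ij}\E[\lambda_j(t)]$.
The TMF self-consistency equations are \eqref{eq:sc} with $F_{ij}$ replaced by $\mu_{ij}\theta_i$.

\begin{theorem}\label{th:limit}
There are $C,\gamma>0$, depending only on $D$, such that every solution of the RMF dynamics satisfies
\[
\big|\E[\lambda_i(t)]-\beta_i\big|\le Ce^{-\gamma t},\qquad t\ge1,\quad 1\le i\le K .
\]
If all $\tau_i$ are finite, the TMF self-consistency equations also have a unique solution, and every solution of the TMF dynamics converges to it in the same sense.
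\end{theorem}

Hence no choice of excitatory weights, including long cycles and combinations of fast and slow neurons, yields a periodic orbit or a second stationary state.
Theorem~\ref{th:main}(ii) adds that large finite systems have no long-lived states with different population rates: the rates reach the level of their stationary error bound within a time $O(\log M)$.
Theorem~\ref{th:entropy} also applies to feedforward RMF networks, where it shows that the largest entropy of a rate modulation in a layer decreases geometrically with depth.

\section{Proofs}\label{sec:proofs}

Section~\ref{sec:pfentropy} proves the entropy inequality.
Section~\ref{sec:stab} deduces that approximate solutions of the network renewal equations are close to $\bm\beta$.
Section~\ref{sec:finite} shows that the empirical rates are such approximate solutions, and Section~\ref{sec:coupling} constructs the coupling with Poisson replicas.

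\subsection{The entropy inequality}\label{sec:pfentropy}

\begin{proof}[Proof of Theorem~\ref{th:entropy}]
Write $y=\nu/\beta$, and $y_j=\alpha_j/\beta_j$, $g_j=\beta_jf_j$ for $j\geq1$.
We treat recovery from reset as an unmodulated input by setting $g_0=\rho'$, $y_0\equiv1$, and $r=\rho(0)\ge0$.
Then
\begin{equation}\label{eq:haz}
h(x)=r+\sum_{j=0}^n\int_0^xg_j(z)\,dz,\qquad
\eta(t,x)=r+\sum_{j=0}^n\int_0^xy_j(t-z)g_j(z)\,dz .
\end{equation}
Both functions are bounded, continuous, nondecreasing in $x$, and at least $\rho(x)$.
Hence $H(x)$ and $S(t-x,t)$ decay exponentially in $x$, and $\nu$ is bounded, positive, and continuous by \eqref{eq:renewal}.

\medskip
$i)$ \emph{Quantile coordinates.}
Define
\[
V(t,x)=\int_{-\infty}^{t-x}\nu(s)S(s,t)\,ds,\qquad
J(t,x)=\int_{-\infty}^{t-x}\nu(s)\,\eta(t,t-s)S(s,t)\,ds .
\]
Here $V(t,x)$ is the probability that the age exceeds $x$, and $J(t,x)$ is the contribution of such ages to the firing rate.
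Define $A(t,x)$ by
\[
\beta\bH\big(A(t,x)\big)=V(t,x).
\]
For each $t$, the map $A(t,\cdot)$ is an increasing $C^1$ diffeomorphism of $[0,\infty)$, and we denote its inverse by $X(t,\cdot)$.
Note that $A(t,0)=0$ and $A(0,x)=x$.
Define $w(t,a)>0$ by $\beta H(a)w(t,a)=J(t,X(t,a))$.
Since $\partial_xJ=\eta\,\partial_xV$, we have
\begin{equation}\label{eq:w}
H(a)w(t,a)=\int_a^\infty H(z)\,\eta\big(t,X(t,z)\big)\,dz,\qquad w(t,0)=y(t).
\end{equation}
In particular, $a\mapsto H(a)w(t,a)$ is nonincreasing.
For fixed $u$, we have $\frac d{dx}V(u+x,x)=-J(u+x,x)$, so $w$ is the speed of aging in the new coordinate:
\begin{equation}\label{eq:char}
\frac d{dx}A(u+x,x)=w\big(u+x,A(u+x,x)\big).
\end{equation}
Because $h$ is bounded and nondecreasing, $1/\sup h\le\bH(a)/H(a)\le\bH(0)$.
By \eqref{eq:w}, $w$ is therefore bounded, and $w(t,a)\ge\rho(1)/\sup h$ for $a\ge A(t,1)$.
For each $t$, the function $\log w(t,\cdot)$ is thus bounded, as is $\partial_aw=hw-\eta(t,X)$.
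This justifies the integrations in the next step.

\medskip
$ii)$ \emph{An identity at fixed time.}
Fix $t$ and write $w=w(t,\cdot)$.
Integrating by parts twice, and using $\int_0^\infty hH=1$, we get
\begin{align*}
\int_0^\infty H(a)\,\eta\big(t,X(t,a)\big)\log w(a)\,da
&=-\int_0^\infty(Hw)'\log w
=y(t)\log y(t)+\int_0^\infty Hw'\\
&=\Psi(y(t))+\int_0^\infty hH\,(w-1).
\end{align*}
Insert \eqref{eq:haz} on both sides and exchange the order of integration.
Since $x\le X(t,a)$ if and only if $a\ge A(t,x)$, this gives
\begin{equation}\label{eq:identity}
\Psi(y(t))=r\int_0^\infty H\,(\log w-w+1)+\sum_{j=0}^n\int_0^\infty g_j(x)\,Q_j(t,x)\,dx,
\end{equation}
where
\[
Q_j(t,x)=y_j(t-x)\int_{A(t,x)}^\infty H\log w-\int_x^\infty H\,(w-1).
\]
The first term on the right of \eqref{eq:identity} is nonpositive.

\medskip
$iii)$ \emph{Young's inequality.}
Abbreviate $A=A(t,x)$ and $Y=y_j(t-x)$.
We use the two bounds
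\[
Y\log w\le\Psi(Y)+w-1,\qquad Y\log w\le Y(w-1).
\]
If $A\le x$, apply the first on $[x,\infty)$ and the second on $[A,x]$.
If $A>x$, apply the first on $[A,\infty)$ and use $\Psi(Y)\bH(A)\le\Psi(Y)\bH(x)$.
In both cases, with an oriented integral,
\begin{equation}\label{eq:young}
Q_j(t,x)\le\Psi(Y)\bH(x)+\sigma\int_A^xH\,(w-1),\qquad
\sigma=\begin{cases}Y&\text{if }A\le x,\\1&\text{if }A>x.\end{cases}
\end{equation}
Since $Hw$ is nonincreasing, for either order of $A$ and $x$ we also have
\begin{equation}\label{eq:tangent}
\int_A^xH\,(w-1)\le(x-A)H(A)w(A)-\int_A^xH .
\end{equation}

\medskip
$iv)$ \emph{The error is a derivative.}
Let
\[
G(a,x)=\int_a^x(x-z)H(z)\,dz,\qquad \partial_aG=-(x-a)H(a),\qquad\partial_xG=\int_a^xH .
\]
The function $G$ is nonnegative on both sides of the diagonal $a=x$, and it vanishes on the diagonal together with its gradient.
For $Y\ge0$, the function $G_Y$ equal to $YG$ on $\{a\le x\}$ and to $G$ on $\{a>x\}$ is therefore nonnegative and $C^1$.
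Set
\[
\Gamma_j(u,x)=G_{y_j(u)}\big(A(u+x,x),x\big)\ge0 .
\]
Along a line $t=u+x$ with $u$ fixed, the value $Y=y_j(u)$ is constant.
By \eqref{eq:char}, $\sigma$ times the right-hand side of \eqref{eq:tangent} equals $-(\partial_2\Gamma_j)(t-x,x)$, where $\partial_2$ is the derivative in the second argument.
Combining \eqref{eq:identity}--\eqref{eq:tangent}, we obtain
\begin{equation}\label{eq:pointwise}
\Psi(y(t))\le\sum_{j=0}^n\int_0^\infty g_j(x)\Big[\Psi\big(y_j(t-x)\big)\bH(x)-(\partial_2\Gamma_j)(t-x,x)\Big]dx .
\end{equation}

\medskip
$v)$ \emph{Integration in time.}
Multiply \eqref{eq:pointwise} by $e^{\gamma t}$, integrate over $[0,T]$, and change variables to $u=t-x$.
Fubini's theorem applies, because $g_j$ decays exponentially and $|\partial_2\Gamma_j(u,x)|$ is at most a constant times $1+x$, the functions $w$ and $aH(a)$ being bounded.
We have $\Psi(y_j(u))=0$ when $u<0$ or $j=0$, so the first term in the bracket contributes at most the right-hand side of \eqref{eq:entropy}.

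For the second term, put $\tilde g_j(x)=e^{\gamma x}g_j(x)$, which is nonincreasing by \eqref{eq:mono}.
For fixed $u<T$, the variable $x$ runs from $x_0=\max(0,-u)$ to $T-u$.
Since $A(u+x_0,x_0)=x_0$, we have $\Gamma_j(u,x_0)=0$, and hence
\[
-\int_{x_0}^{T-u}\tilde g_j(x)\,\partial_2\Gamma_j(u,x)\,dx
=-\tilde g_j(T-u)\,\Gamma_j(u,T-u)+\int_{x_0}^{T-u}\Gamma_j(u,x)\,d\tilde g_j(x)\le0 .
\]
Integrating against $e^{\gamma u}du$ completes the proof.
\end{proof}

\subsection{Stability of the network renewal equations}\label{sec:stab}

From now on, $C$ and $c$ denote positive constants that depend only on $D$ and may change from line to line, and $\|\cdot\|_p$ is the norm of $L^p(\mathbb P)$.
We set $B=16D$.
This subsection uses only the properties \eqref{eq:kern} of the kernels.

\begin{lemma}\label{lm:apriori}
The equations \eqref{eq:sc} have a solution, and every solution lies in $[c,B]^K$.
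\end{lemma}

\begin{proof}
Let $\Phi_i(\bm\beta)=1/\int_0^\infty H_i$ and $|\bm\beta|=\max_j\beta_j$.
The map $\Phi$ is continuous on $\R_+^K$, and $h_i\ge\rho_i$ gives $\Phi_i\ge c$.
Since $h_i(x)\le D+D|\bm\beta|x$, we have $H_i(x)\ge1/e$ for $x\le(D+\sqrt{D|\bm\beta|})^{-1}$.
Thus $\Phi_i(\bm\beta)\le e(D+\sqrt{D|\bm\beta|})$.
This bound is less than $B$ when $|\bm\beta|\le B$, and less than $|\bm\beta|$ when $|\bm\beta|\geq B$.
Brouwer's theorem on $[0,B]^K$ gives existence.
\end{proof}

Fix a solution $\bm\beta$.
Let $\bm\alpha:\R\to[0,B]^K$ be a measurable random function that equals $\bm\beta$ on $(-\infty,0)$.
For each realization, define $S_i$ and $\eta_i$ by \eqref{eq:S} and \eqref{eq:eta}, with the kernels of class $i$.
By \eqref{eq:kern},
\begin{equation}\label{eq:bounds}
\eta_i\le C,\qquad \eta_i(t,x)\ge c\ \text{ for }x\ge1,\qquad S_i(s,t)\le e^{-\int_0^{t-s}\rho_i}\le Ce^{-c(t-s)} .
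\end{equation}
The \emph{defects} of $\bm\alpha$ measure how far $\alpha_i$ is from solving \eqref{eq:renewal}:
\[
\Delta_i^0(t)=\int_{-\infty}^t\alpha_i(s)S_i(s,t)\,ds-1,\qquad
\Delta_i^1(t)=\alpha_i(t)-\int_{-\infty}^t\alpha_i(s)\,\eta_i(t,t-s)S_i(s,t)\,ds .
\]
They vanish for $t<0$.

\begin{proposition}\label{prop:stab}
Let $\varepsilon\ge0$, and suppose that for all $i$ and all $t\ge0$,
\begin{equation}\label{eq:defect}
\|\Delta_i^0(t)\|_2+\|\Delta_i^1(t)\|_2\le C(\varepsilon+e^{-ct}).
\end{equation}
Then, with new constants, $\|\alpha_i(t)-\beta_i\|_2\le C(\varepsilon+e^{-ct})$ for all $i$ and all $t\ge0$.
\end{proposition}

\begin{proof}
$i)$ \emph{Each rate is close to the response of its class.}
Fix $i$ and a realization of $\bm\alpha$.
Let $\nu_i$ be the response of class $i$, and set $\xi=\alpha_i-\nu_i$, which vanishes for $t<0$.
Subtracting \eqref{eq:renewal} from the definition of the defects gives
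\[
\int_0^t\xi(s)S_i(s,t)\,ds=\Delta_i^0(t),\qquad
\xi(t)=\Delta_i^1(t)+\int_0^t\xi(s)\,\eta_i(t,t-s)S_i(s,t)\,ds .
\]
Let $P_{s,t}$ be the transition kernel of the age process, and let $U(s,t)$ be its mean jump rate at time $t$ when started from age $0$ at time $s$.
Then $U$ is the resolvent of the Volterra equation above, so $\xi(t)=\Delta_i^1(t)+\int_0^t\Delta_i^1(s)U(s,t)\,ds$.
Decomposing according to the last jump,
\[
P_{s,t}(0,dx)=S_i(s,t)\,\delta_{t-s}(dx)+\mathbf 1_{\{x<t-s\}}U(s,t-x)S_i(t-x,t)\,dx .
\]
Consequently, the signed measure $\varrho_t(dx)=\xi(t-x)S_i(t-x,t)\,dx$ satisfies
\[
\varrho_t=\int_{-\infty}^t\Delta_i^1(s)P_{s,t}(0,\cdot)\,ds=\varrho_{t-2}P_{t-2,t}+\int_{t-2}^t\Delta_i^1(s)P_{s,t}(0,\cdot)\,ds,
\]
and its total mass is $\Delta^0_i(t)$.
Consider the paths that jump exactly once in $[t-2,t]$, at a time later than $t-1$.
By \eqref{eq:bounds}, they show that $P_{t-2,t}(x,\cdot)$ dominates $c$ times the Lebesgue measure on $[0,1]$, for every $x$.
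Writing $|\varrho|$ for the total variation norm, we deduce
\[
|\varrho_t|\le(1-c)|\varrho_{t-2}|+|\Delta_i^0(t-2)|+\int_{t-2}^t|\Delta_i^1(s)|\,ds .
\]
Take $L^2$ norms and iterate down to negative times, where $\varrho_t=0$.
Since $|\xi(t)|\le|\Delta_i^1(t)|+C|\varrho_t|$, we obtain
\begin{equation}\label{eq:close}
\|\alpha_i(t)-\nu_i(t)\|_2\le C(\varepsilon+e^{-ct}).
\end{equation}

\medskip
$ii)$ \emph{Closing the loop.}
Let $p_{ij}(\gamma)$ be the weights \eqref{eq:p} of class $i$.
By \eqref{eq:kern} and \eqref{eq:bounds}, we have $\int_0^\infty\rho_iH_i\ge c$, and $\sum_j(p_{ij}(\gamma)-p_{ij}(0))\le C\gamma$ for $\gamma\le1/(2D)$.
So there are $\gamma,\vartheta>0$, depending only on $D$, such that $\sum_jp_{ij}(\gamma)\le1-2\vartheta$ for all $i$.
We take $\gamma$ smaller than $1/(2D)$ and than the exponents $c$ in \eqref{eq:bounds} and \eqref{eq:close}.

The ratios $\alpha_i/\beta_i$ and $\nu_i/\beta_i$ lie in an interval $[0,C]$.
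For $y,z$ in this interval,
\[
c(z-1)^2\le\Psi(z)\le(1+\vartheta)\Psi(y)+C(z-y)^2 .
\]
Near $(1,1)$, the upper bound follows from $\Psi(y)\sim(y-1)^2/2$.
Near any other point of the diagonal it holds without the last term, and away from the diagonal it holds for large $C$.

Let $I_i(T)=\E\int_0^Te^{\gamma t}\Psi(\alpha_i(t)/\beta_i)\,dt$, which is finite.
Applying Theorem~\ref{th:entropy} to each realization of $\bm\alpha$, and using \eqref{eq:close}, we find
\[
I_i(T)\le(1+\vartheta)(1-2\vartheta)\max_jI_j(T)+C\big(\varepsilon^2e^{\gamma T}+1\big).
\]
The prefactor is at most $1-\vartheta$, so the maximum can be absorbed on the left.
Hence, for all $i$ and $T$,
\begin{equation}\label{eq:integrated}
\int_0^Te^{-\gamma(T-t)}\|\alpha_i(t)-\beta_i\|_2^2\,dt\le C\big(\varepsilon^2+e^{-\gamma T}\big).
\end{equation}

\medskip
$iii)$ \emph{A pointwise bound.}
By \eqref{eq:kern} and \eqref{eq:bounds},
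\[
\big|\eta_i(t,t-s)S_i(s,t)-h_i(t-s)H_i(t-s)\big|\le Ce^{-c(t-s)}\sum_j\mu_{ij}\int_s^t|\alpha_j(u)-\beta_j|\,du .
\]
Compare the definition of $\Delta_i^1$ with the identity $\beta_i=\beta_i\int_0^\infty h_iH_i$.
This yields
\[
|\alpha_i(t)-\beta_i|\le|\Delta_i^1(t)|+C\int_0^te^{-\gamma(t-s)}\Big(|\alpha_i(s)-\beta_i|+\sum_j\mu_{ij}|\alpha_j(s)-\beta_j|\Big)ds .
\]
The Cauchy--Schwarz inequality, \eqref{eq:integrated}, and $\sum_j\mu_{ij}\le D$ conclude the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(i)]
Existence is Lemma~\ref{lm:apriori}.
If $\tilde{\bm\beta}$ is another solution, take $\bm\alpha=\tilde{\bm\beta}$ on $[0,\infty)$.
The defects would vanish if $\bm\alpha$ were equal to $\tilde{\bm\beta}$ on all of $\R$, and the two choices give the same integrands for $s\ge0$.
By \eqref{eq:bounds}, condition \eqref{eq:defect} thus holds with $\varepsilon=0$.
Proposition~\ref{prop:stab} gives $\tilde{\bm\beta}=\bm\beta$.
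\end{proof}

\subsection{Renewal equations for finite-replica networks}\label{sec:finite}

\subsubsection{Moment bounds}

Let $d_i(t)=(\bl_i(t)-B)_+$.

\begin{lemma}\label{lm:moments}
For every integer $p\ge1$, there is $C_p$, depending only on $p$ and $D$, such that for all $M\geq2$, all initial states, and all $t\ge1$,
\[
\max_{m,i}\E[\lambda_{m,i}(t)^p]\le C_p,\qquad \max_i\|d_i(t)\|_4\le C\big(M^{-1/2}+e^{-t/2}\big).
\]
\end{lemma}

\begin{proof}
With $\lambda=\lambda_{m,i}$, the generator applied to $\lambda^p$ is
\[
p\lambda^{p-1}\frac{b_i-\lambda}{\tau_i}+\lambda(r_i^p-\lambda^p)+\sum_ja_{m,j}\big((\lambda+\mu_{ij})^p-\lambda^p\big).
\]
Let $\phi=\max_{m,i}\E[\lambda_{m,i}^p]$.
At almost every time, the derivative of a maximum of finitely many absolutely continuous functions is that of a function attaining the maximum.
Using $(\lambda+\mu_{ij})^p-\lambda^p\le p\mu_{ij}(\lambda+D)^{p-1}$ and the inequalities of H\"older and Jensen, we get
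\[
\phi'\le C_p(1+\phi)-\phi^{1+1/p}.
\]
Hence $\phi(t)\le C_p(1+t^{-p})$, whatever the value of $\phi(0)$.

On the event $\{\bl_i\ge B\}$, the drift of $\bl_i$ is at most
\begin{equation}\label{eq:drift}
D^2+\sum_j\mu_{ij}\bl_j+D\bl_i-\bl_i^2\le\sum_j\mu_{ij}d_j-(D+1)d_i .
\end{equation}
The process $\bl_i$ jumps by $\mu_{ij}/M$ at rate $M\bl_j$, and by $(r_i-\lambda_{m,i})/M$ at rate $\lambda_{m,i}$.
For a jump of size $z$, the remainder in the first-order Taylor expansion of $d_i^4$ is at most $C(d_i^2z^2+z^4)$.
Let $\omega=\max_i\E[d_i^4]$.
By H\"older's inequality and the moment bounds just proved, for almost every $t\ge1$,
\[
\omega'\le-4\omega+\frac{C\sqrt\omega}M+\frac C{M^3}\le-2\omega+\frac C{M^2}.
\]
Since $\omega(1)\le C$, the second bound follows.
\end{proof}

\subsubsection{Defects of the empirical rates}

In this subsection, we move the origin of time to $t=1$, so that Lemma~\ref{lm:moments} holds for all $t\ge0$.
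Set $\alpha_j(t)=\min(\bl_j(t),B)$ for $t\ge0$, and $\alpha_j(t)=\beta_j$ for $t<0$.
By \eqref{eq:emp} and Lemma~\ref{lm:moments},
\begin{equation}\label{eq:aalpha}
\|a_{m,j}(t)-\alpha_j(t)\|_4\le C\big(M^{-1/2}+e^{-t/2}\big),\qquad t\ge0 .
\end{equation}

\begin{lemma}\label{lm:defect}
The function $\bm\alpha$ satisfies \eqref{eq:defect} with $\varepsilon=M^{-1/2}$.
\end{lemma}

\begin{proof}
$i)$ \emph{A test function.}
Fix $i$, and let
\[
\chi(x,\lambda)=\exp\big(-b_ix-(\lambda-b_i)\theta_i(x)\big)
\]
be the probability that an isolated neuron in state $\lambda$ stays silent for a time $x$.
Direct calculation gives
\begin{equation}\label{eq:chi}
\Big(-\partial_x+\frac{b_i-\lambda}{\tau_i}\partial_\lambda\Big)\chi=\lambda\chi,\qquad
\chi(x,\lambda+\mu_{ij})=\big(1-F_{ij}(x)\big)\chi(x,\lambda).
\end{equation}
For $\lambda\ge r_i$, we also have
\begin{equation}\label{eq:chibound}
\chi(x,\lambda)\le\chi(x,r_i)=e^{-\int_0^x\rho_i}\le Ce^{-cx},\qquad|\partial_x\chi(x,\lambda)|\le C(1+\lambda)e^{-cx}.
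\end{equation}
For $0\le s\le t$, define
\[
Z(s,t)=\frac1M\sum_m\chi\big(t-s,\lambda_{m,i}(s)\big),\qquad q(s,t)=\sum_j\alpha_j(s)F_{ij}(t-s),
\]
\begin{equation}\label{eq:R}
R(s,t)=Z(s,t)-Z(0,t)-\int_0^s\big[\alpha_i(u)\chi(t-u,r_i)-q(u,t)Z(u,t)\big]du .
\end{equation}
For each realization and each $s$, these functions are smooth in $t\ge s$.

\medskip
$ii)$ \emph{The remainder $R$ is small.}
Fix $t$ and apply Dynkin's formula to $s\mapsto Z(s,t)$.
By the first identity in \eqref{eq:chi}, the deterministic motion contributes $\lambda\chi$, which cancels the loss term in the contribution $\lambda(\chi(\cdot,r_i)-\chi)$ of the resets.
Using the second identity for the deliveries, we find
\[
R(s,t)=\mathcal M(s,t)+\int_0^s\mathcal D(u,t)\,du,
\]
where $\mathcal M(\cdot,t)$ is the compensated sum of the jumps of $Z(\cdot,t)$, and
\[
\mathcal D(u,t)=d_i(u)\chi(t-u,r_i)-\frac1M\sum_{m,j}\big(a_{m,j}(u)-\alpha_j(u)\big)F_{ij}(t-u)\,\chi\big(t-u,\lambda_{m,i}(u)\big).
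\]
Likewise, $\partial_t\mathcal M(\cdot,t)$ is the compensated sum of the jumps of $\partial_tZ(\cdot,t)$.

Each spike in the network affects at most one neuron of class $i$.
By \eqref{eq:kern} and \eqref{eq:chibound}, a reset of $(m,i)$ at time $u$ changes $Z$ and $\partial_tZ$ by at most $CM^{-1}(1+\lambda_{m,i}(u-))e^{-c(t-u)}$.
A delivery from class $j$ changes them by at most $\mu_{ij}$ times this amount.
These events have intensities $\lambda_{m,i}$ and $a_{m,j}$, so the martingale isometry and Lemma~\ref{lm:moments} give
\[
\|\mathcal M(s,t)\|_2+\|\partial_t\mathcal M(s,t)\|_2\le CM^{-1/2}e^{-c(t-s)}.
\]
By \eqref{eq:aalpha} and H\"older's inequality,
\[
\|\mathcal D(u,t)\|_2+\|\partial_t\mathcal D(u,t)\|_2\le C\big(M^{-1/2}+e^{-u/2}\big)e^{-c(t-u)}.
\]
Therefore
\begin{equation}\label{eq:Rbound}
\|R(s,t)\|_2+\|\partial_tR(s,t)\|_2\le C\big(M^{-1/2}e^{-c(t-s)}+e^{-ct}\big).
\end{equation}

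\medskip
$iii)$ \emph{Solving for $Z$.}
For each realization, \eqref{eq:R} is a linear differential equation in $s$ for $Z-R$.
With $E(s,v,t)=\exp(-\int_s^vq(u,t)\,du)$, its solution for $0\le v\le t$ is
\begin{equation}\label{eq:duhamel}
Z(v,t)=Z(0,t)E(0,v,t)+\int_0^v\alpha_i(s)\chi(t-s,r_i)E(s,v,t)\,ds+N(v,t),
\end{equation}
where
\[
N(v,t)=R(v,t)-\int_0^vq(s,t)E(s,v,t)R(s,t)\,ds .
\]
By \eqref{eq:kern}, the functions $q$, $\partial_tq$, $E$, and $\partial_tE$ are bounded by a deterministic constant $C$.
Hence \eqref{eq:Rbound} bounds the $L^2$ norms of $N$ and $\partial_tN$ by $C(M^{-1/2}+e^{-ct})$.
By \eqref{eq:chibound}, the first term on the right of \eqref{eq:duhamel} and its $t$-derivative have $L^2$ norms at most $Ce^{-ct}$.

Now evaluate both \eqref{eq:duhamel} and its $t$-derivative at $v=t$.
There we have $Z=1$ and $-\partial_tZ=\bl_i(t)=\alpha_i(t)+d_i(t)$, while
\[
\chi(t-s,r_i)E=S_i(s,t),\qquad-\partial_t\big[\chi(t-s,r_i)E\big]=\eta_i(t,t-s)S_i(s,t).
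\]
This proves \eqref{eq:defect} with the integrals in the defects restricted to $[0,t]$.
By \eqref{eq:bounds}, the integrals over $(-\infty,0)$ are at most $Ce^{-ct}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(ii)]
Lemma~\ref{lm:defect} and Proposition~\ref{prop:stab} give $\|\alpha_i(t)-\beta_i\|_2\le C(M^{-1/2}+e^{-ct})$.
Since $\bl_i=\alpha_i+d_i$, the result follows from Lemma~\ref{lm:moments}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:limit}]
For either dynamics, take expectations in the evolution equation of $\lambda_i$.
The reset term has a constant sign and all other terms are integrable, so $\E[\lambda_i]$ is absolutely continuous.
By Jensen's inequality, its derivative is bounded by the left-hand side of \eqref{eq:drift}, with $\E[\lambda_j]$ in place of $\bl_j$.
Thus $\phi=\max_i\E[\lambda_i]$ satisfies $\phi'\le D^2+2D\phi-\phi^2$, and $\phi(t)\le\max(5D,2/t)\le B$ for $t\ge1$.

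Shift time by one unit, and repeat the proof of Lemma~\ref{lm:defect} with $\alpha_j(t)=\E[\lambda_j(t)]$ and $Z(s,t)=\E[\chi(t-s,\lambda_i(s))]$.
For the RMF dynamics, Dynkin's formula gives $R=0$.
Hence \eqref{eq:defect} holds with $\varepsilon=0$, and Proposition~\ref{prop:stab} applies.
For the TMF dynamics, $\partial_\lambda\chi=-\theta_i\chi$ gives $R=0$ with $F_{ij}=\mu_{ij}\theta_i$.
These kernels satisfy \eqref{eq:kern} when $\tau_i\le D$, so all of Section~\ref{sec:stab} applies, including the proof of uniqueness.
\end{proof}

\subsection{Coupling with Poisson replicas}\label{sec:coupling}

We return to the original time origin.
Here $C'$, $c'$, and $\gamma'$ denote positive constants depending only on $D$ and $K$.

\begin{lemma}\label{lm:merge}
Consider a neuron of class $i$ driven by Poisson inputs of rates $\beta_j\le B$ and by an independent unit-rate Poisson process $\Pi$ on $\R_+^2$.
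For each $s$, there is an event of probability at least $c'$, determined by the driving processes on $(s,s+4]$, on which the state at time $s+4$ does not depend on the state at time $s$.
In particular, the neuron has a unique invariant law.
\end{lemma}

\begin{proof}
Require that no input arrives in $(s,s+4]$, and that $\Pi$ has exactly two atoms in $(s,s+4]\times[0,b_i]$, both below the level $\rho_i(1)$, at times $s_1\in[s+1,s+2]$ and $s_2\in[s+3,s+4]$.
This event has probability at least $c'$.
A neuron that has been silent for one unit of time has intensity at least $\rho_i(1)$.
Hence the neuron spikes in $(s,s_1]$, after which its intensity stays at most $b_i$.
It is then silent on $(s_1,s_2)$ and spikes at $s_2$, whatever its initial state.
The last claim is Doeblin's theorem.
\end{proof}

We use Watanabe's characterization in the following form \cite[Theorem~II.4.8]{JS03}: an adapted marked point process whose compensator is $dt$ times a deterministic $\sigma$-finite measure is Poisson, and its points after time $s$ are independent of the filtration at time $s$.

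\begin{proof}[Proof of Theorem~\ref{th:main}(iii)]
Let $\mathcal R$ be a set of $k$ replicas.
We may assume $k<\sqrt M$, since the bound is otherwise trivial.

\medskip
$i)$ \emph{Poisson inputs.}
Call a delivery to a neuron of $\mathcal R$ \emph{isolated} if the spike comes from outside $\mathcal R$ and its other $K-2$ deliveries all land outside $\mathcal R$.
For $m\in\mathcal R$ and $j\ne i$, the isolated deliveries from class $j$ to $(m,i)$ have intensity
\[
\zeta_j=\Big(1-\frac k{M-1}\Big)^{K-2}\frac1{M-1}\sum_{n\notin\mathcal R}\lambda_{n,j}\le a_{m,j}.
\]
By Lemma~\ref{lm:moments}, $\E[a_{m,j}(t)-\zeta_j(t)]\le C'k/M\le C'M^{-1/2}$ for $t\ge1$.

Using additional independent randomness, keep each isolated delivery with probability $\min(1,\beta_j/\zeta_j(t-))$, and add new points with intensity $(\beta_j-\zeta_j(t-))_+$.
This defines point processes $\tilde N_{m,i,j}$ with constant stochastic intensities $\beta_j$.
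No two of the processes $\tilde N_{m,i,j}$ and $\Pi_{m,i}$, $m\in\mathcal R$, have an atom at the same time.
Together they form a marked point process to which Watanabe's characterization applies, so they are independent Poisson processes.

For $m\in\mathcal R$, let $\tilde\lambda_{m,i}$ be the neuron driven by $(\tilde N_{m,i,j})_j$ and $\Pi_{m,i}$, started at time $0$ from an independent sample of $\pi_i$.
These neurons form $k$ independent Poisson replicas.

\medskip
$ii)$ \emph{Discrepancies.}
A \emph{discrepancy} at $(m,i)$ is an input received by exactly one of $\lambda_{m,i}$ and $\tilde\lambda_{m,i}$.
Discrepancies occur with intensity
\[
\sum_{j\ne i}\big(a_{m,j}-\zeta_j+|\zeta_j-\beta_j|\big).
\]
By \eqref{eq:emp} and part (ii) of the theorem, the mean of this intensity is at most $C'(M^{-1/2}+e^{-\gamma t/2})$ for $t\ge1$.

Let $\ell(s)=\mathbb P[\lambda_{m,i}(s)\ne\tilde\lambda_{m,i}(s)]$.
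If there is no discrepancy in $(s,s+4]$, the two neurons have the same driving processes on this interval.
They then agree at time $s+4$ if they agree at time $s$, or if the event of Lemma~\ref{lm:merge} occurs.
That event is independent of the past at time $s$, so
\[
\ell(s+4)\le(1-c')\ell(s)+C'\big(M^{-1/2}+e^{-\gamma s/2}\big),\qquad s\ge1 .
\]
By iteration, $\ell(t)\le C'(M^{-1/2}+e^{-\gamma't})$ for some $\gamma'\le\gamma/2$.

If the two neurons agree just before time $t$ and there is no discrepancy in $[t,t+T]$, their intensities, spike trains, and input trains coincide on $[t,t+T]$.
This fails with probability at most $C'(1+T)(M^{-1/2}+e^{-\gamma't})$.
A union bound over the $kK$ neurons of $\mathcal R$ completes the proof.
\end{proof}

\section{Future directions}\label{sec:future}

The proof uses two features of LGL neurons: the hazard \eqref{eq:eta} is affine in the input rates, and the kernels $f_{ij}$ and $\rho_i'$ are nonnegative and nonincreasing.
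Nonlinear intensity functions break the first feature, while transmission delays, absolute refractory periods, and inhibition break the second.
Since related models can oscillate \cite{CTV21}, no unconditional theorem should be expected there.
For increasing portions of a kernel, the last step of Section~\ref{sec:pfentropy} leaves the explicit term $\int\Gamma_j\,d\tilde g_j$.
Bounding it would show how much delay a network tolerates before the Poisson Hypothesis fails.

Two further questions lie outside our results.
The first is the stationary Poisson Hypothesis for pair-replica models \cite{BT21}, whose constituents do not regenerate at every spike and so have no single age variable.
The second is to bound the difference between the RMF rates and those of the original $K$-neuron network.
The simulations of \cite{BT19} indicate that this difference is small for sparse networks.

\end{document}
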